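\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\title{Necessary and Sufficient Conditions for No Eigenvalues Outside the Support
for Large Dimensional Noncentral Sample Covariance Matrices}
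\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B_n=\frac1n(R_n+T_n^{1/2}X_n)(R_n+T_n^{1/2}X_n)^*$, where $X_n$ is $p\times n$
with $p\asymp n$ and has independent centered columns with bounded covariance matrices.
The coordinates of a column may be dependent. We characterize the noise matrices $X_n$
for which $B_n$ has no eigenvalues away from the support of its deterministic equivalent,
for all $R_n$ and all bounded $T_n$. For such noise, all singular values are uniformly
close to their classical locations. In particular, exact separation holds with no
assumption on $R_n$. If the entries of $X_n$ are independent, the condition is that the
squared norms of the rows and columns obey a uniform law of large numbers. If the
one-dimensional marginals of the columns have bounded moments of some order above two,
it is that their quadratic forms obey a uniform law of large numbers.
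\end{abstract}

\section{Introduction}

Let $X_n=(x_{ik})$ be a $p\times n$ random matrix with independent centered columns
$x_1,\dots,x_n$. Given a nonrandom $p\times n$ matrix $R_n$ and a nonrandom
$p\times p$ matrix $T_n\ge0$, consider the information-plus-noise matrix
\[
B_n=\frac1n(R_n+T_n^{1/2}X_n)(R_n+T_n^{1/2}X_n)^*,
\]
with eigenvalues $\lambda_1\le\dots\le\lambda_p$. Put
$\Sigma_k=T_n^{1/2}\E(x_kx_k^*)T_n^{1/2}$. The deterministic equivalent of the empirical
spectral distribution (ESD) of $B_n$ is the distribution $F_n$ on $[0,\infty)$ with
Stieltjes transform $p^{-1}\tr\mathcal G(z)$, where
\begin{equation}\label{eq:system}
\left\{\begin{aligned}
\mathcal G&=\big(n^{-1}R_n\Psi^{-1}R_n^*-z\Phi\big)^{-1},&
\Phi&=I+n^{-1}\textstyle\sum_k\underline{\mathcal G}_{kk}\Sigma_k,\\
\underline{\mathcal G}&=\big(n^{-1}R_n^*\Phi^{-1}R_n-z\Psi\big)^{-1},&
\Psi&=I+\diag\big(n^{-1}\tr\Sigma_k\mathcal G\big)_{k\le n};
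\end{aligned}\right.
\end{equation}
see \cite{HLN,ZZXS}. The relevant solution is specified in Section~\ref{sec:prelim}.
If $\E x_kx_k^*=I$ and $T_n$ commutes with $R_nR_n^*$, then $F_n$ is the distribution
$F^{y_n,H_n}$ of \cite{ZBH,BHSZ}, where $y_n=p/n$ and $H_n$ is the joint spectral
distribution of $R_nR_n^*/n$ and $T_n$.

For $R_n=0$ and i.i.d.\ entries, Bai and Silverstein showed that the gaps of $\supp F_n$
contain no eigenvalues \cite{BS98}, and that the correct number of eigenvalues lies on
each side of a gap \cite{BS99}. The latter property is called exact separation. The case
$T_n=\sigma^2I$ was treated in \cite{BS12,Cap}. Bai, Hu, Silverstein and Zhou
\cite{BHSZ} proved the absence of eigenvalues for bounded commuting $R_nR_n^*/n$ and
$T_n$. They assume an inverse moment bound for $T_n$, and independent entries that are
uniformly square integrable and satisfy a fourth moment domination condition. Exact
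separation for that model is studied in \cite{BHSZ2}, and local laws for noncentral
matrices in \cite{HHB}. Belinschi and Capitaine \cite{BC} excluded outliers for
polynomials in Wigner and deterministic matrices under similar moment conditions.
Zhuang, Zhang, Xu and Song \cite{ZZXS} removed commutativity and allowed each column its
own covariance. In their model $R_n/\sqrt n$ is bounded, and the columns are linear
images of vectors of i.i.d.\ variables with $4+\eps$ moments.

For dependent coordinates, the condition governing the ESD is the concentration of
quadratic forms \cite{BZ,Yas}. For outliers only sufficient conditions appear to be
known. Chafa\"i and Tikhomirov \cite{CT} located the two extreme eigenvalues for
$R_n=0$ and $T_n=I$ under tail conditions on all projections of a column, and asked
whether their method extends to the information-plus-noise model. Fan, Ma, Paquette and
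Wang \cite{FMPW} excluded outliers for $R_n=0$ when quadratic forms concentrate at the
Gaussian rate with overwhelming probability; see also \cite{MM}. The universality theorem
of Brailovskaya and van Handel \cite{BvH} allows arbitrary means, but for sparse noise with
$d$ nonzero entries per row it needs $d\gg(\log n)^4$.

This paper gives a necessary and sufficient condition. To treat convergence in probability
and almost sure convergence together, fix numbers $\rho_n$ with
$n^{-\alpha}\le\rho_n\le1$ for some $\alpha\ge0$. An event holds \emph{with high
probability} (w.h.p.) if its probability is $1-o(\rho_n)$. We write $\xi_n=o_\rho(1)$
if $|\xi_n|\le\eta$ w.h.p.\ for every $\eta>0$. For $\rho_n=1$ this is convergence in
probability, and for summable $\rho_n$ it implies almost sure convergence.

\begin{theorem}\label{thm:main}
Assume that, for a constant $K$,
\begin{enumerate}
\item[(a)] $K^{-1}\le p/n\le K$;
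\item[(b)] the columns $x_k\in\CC^p$ are independent, $\E x_k=0$ and
$\|\E x_kx_k^*\|\le K$. Their laws may depend on $k$ and $n$.
\end{enumerate}
Then the following statements are equivalent.
\begin{enumerate}
\item[(i)] The noise satisfies the two conditions below.
\begin{enumerate}
\item[(C1)] For every sequence of nonrandom matrices $W$ with $\|W\|\le1$,
\[
\max_{k\le n}\frac1n\big|x_k^*Wx_k-\E x_k^*Wx_k\big|=o_\rho(1).
\]
\item[(C2)] For every $\eta>0$ there is $\eps>0$ such that, for every sequence of
nonrandom orthogonal projections $P$ of rank at most $\eps n$,
\[
\frac1n\big\|P(X_nX_n^*-\E X_nX_n^*)P\big\|\le\eta\quad\text{w.h.p.}
\]
\end{enumerate}
\item[(ii)] For every sequence $R_n$ and every norm-bounded sequence $T_n\ge0$,
\begin{equation}\label{eq:main}
\sup_{0<t<1}\Big|\lambda_{\lceil pt\rceil}^{1/2}-F_n^{-1}(t)^{1/2}\Big|=o_\rho(1),
\end{equation}
where $F_n^{-1}$ is the quantile function.
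\item[(iii)] Whenever $R_nR_n^*/n$ and $T_n$ are bounded in norm and commute,
\[
\max_{i\le p}\dist\big(\lambda_i,\ \supp F_n\cup\{0\}\big)=o_\rho(1).
\]
\end{enumerate}
\end{theorem}

Statement (iii) is the absence of outliers for commuting pairs, as in \cite{BHSZ}.
Statement (ii) contains exact separation, and it locates any number of spiked
eigenvalues of any size. Condition (i) simplifies in two main cases.

\begin{theorem}\label{thm:cases}
Assume (a) and (b).
\begin{enumerate}
\item[(1)] If all entries of $X_n$ are independent, then (i)--(iii) hold if and only if
\begin{equation}\label{eq:rowcol}
\max_{i\le p}\Big|\frac1n\sum_{k=1}^n\big(|x_{ik}|^2-\E|x_{ik}|^2\big)\Big|
+\max_{k\le n}\Big|\frac1n\sum_{i=1}^p\big(|x_{ik}|^2-\E|x_{ik}|^2\big)\Big|=o_\rho(1).
\end{equation}
\item[(2)] If $\E|u^*x_k|^{2+\beta}\le K$ for a fixed $\beta>0$, all $k$ and all unit
vectors $u$, then (i)--(iii) hold if and only if (C1) holds.
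\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:as}
Assume (a). Let $\xi_1,\dots,\xi_n$ be the columns of the upper-left $q\times n$ corner
of a double array $(\xi_{ik})$ of independent variables with mean zero and variance one,
where $K^{-1}\le q/n\le K$. Suppose that one of the following holds.
\begin{enumerate}
\item[(1)] $q=p$, $x_k=\xi_k$, and there is a variable $\xi$ with $\E|\xi|^4<\infty$
such that, for all $t>0$, the average of $\PP(|\xi_{ik}|>t)$ along each row and each
column of the corner is at most $K\PP(|\xi|>t)$.
\item[(2)] The $\xi_{ik}$ are i.i.d.\ with finite fourth moment, and $x_k=L_{nk}\xi_k$
for nonrandom $p\times q$ matrices $L_{nk}$ of uniformly bounded norm.
\end{enumerate}
Then, for arbitrary $R_n$ and bounded $T_n\ge0$, the left side of \eqref{eq:main} tends to
zero almost surely. In particular, suppose $0<a'<a<b<b'$ and
$(a',b')\cap\supp F_n=\emptyset$ for large $n$. Then almost surely, for all large $n$,
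the interval $[a,b]$ contains no eigenvalue of $B_n$ and exactly $pF_n(a)$ eigenvalues
lie below it.
\end{corollary}

\begin{remark}
Case (1) strengthens Theorem 1.1 of \cite{BHSZ}. It drops assumptions (c) and (e)
there, and keeps from (f) only the bound on $\|T_n\|$. Case (2) is the model of
\cite{ZZXS}, with exactly four moments and no bound on the mean. The fourth moment cannot
be dispensed with \cite{BSY}. Unlike \cite{BvH,FMPW,MM}, our results give no rate of
convergence.
\end{remark}

\begin{remark}
Take $\rho_n=1$. Let the entries be independent, equal to $\pm\sqrt{n/d}$ with probability
$d/(2n)$ each and to $0$ otherwise, where $1\le d\le n$. By the usual binomial tail
estimates, \eqref{eq:rowcol} holds exactly when $d/\log n\to\infty$. Thus the condition
$d\gg\log n$, known for undeformed sparse matrices \cite{BBK}, suffices for every
deformation.
\end{remark}

\begin{remark}
Condition (C2) does not follow from (C1), even if the squared marginals are uniformly
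integrable. Let $\theta=(\log n)^{-1/2}$ and take i.i.d.\ columns
$\sqrt{1-\theta}\,g\pm\sqrt{\theta p}\,e_i$, where $g$ is standard Gaussian and the sign
and the index $i$ are uniform, all independent. The second summand has norm $o(\sqrt n)$,
so (C1) holds, and its covariance is $\theta I\to0$. But with probability tending to one,
some index is chosen at least $c\log n/\log\log n$ times, so $\|X_n\|^2/n\to\infty$ in
probability. Hence the moment bound in Theorem~\ref{thm:cases}(2) cannot be replaced by
uniform integrability.
\end{remark}

The proof uses no rate for the Stieltjes transform. We add the noise in a bounded number
of blocks of columns, adjusting the deterministic part so that the deterministic
equivalent of the resolvent stays fixed. Near a gap, weak convergence leaves $o(n)$
eigenvalues uncontrolled. Their eigenspace is independent of the next block, and (C2)
prevents them from crossing the gap. This borrows from the method of characteristics
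(see \cite{vSW}) and from the barrier arguments of \cite{SV,CT}, which add one column at
a time.

Section~\ref{sec:prelim} derives consequences of (C1) and (C2) and linearizes the model.
Section~\ref{sec:res} proves convergence of the resolvents, and Section~\ref{sec:gap}
counts the eigenvalues on each side of a gap. Theorem~\ref{thm:main} is proved in
Section~\ref{sec:complete}, and Theorem~\ref{thm:cases} and Corollary~\ref{cor:as} in
Section~\ref{sec:cases}. Section~\ref{sec:tools} contains general lemmas whose proofs do
not depend on the other sections.

\section{Preliminary Results}\label{sec:prelim}

Constants $C,c>0$ do not depend on $n$ and may change from line to line. We write
$\|\cdot\|_1$ for the trace norm. For an index set $S$, $\Pi_S$ is the coordinate
projection and $Y_S$ is the submatrix of $Y$ formed by the columns in $S$.

An estimate that holds w.h.p.\ for every sequence of nonrandom matrices from given classes
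holds uniformly over those classes, as one sees by choosing nearly worst matrices. By
conditioning, it then applies to random matrices independent of the columns involved.
All arguments remain valid along any sequence of models whose sizes tend to infinity.

\begin{definition}
Consider a random variable depending on some of the following nonrandom objects:
orthogonal projections $P,Q$, index sets $S,S'$, and a matrix $W$. It is
\emph{negligible} if for every $\eta>0$ there is $\eps>0$ such that its modulus is at most
$\eta$ w.h.p., uniformly over $\rank P,\rank Q,|S|,|S'|\le\eps n$ and $\|W\|\le1$.
\end{definition}

\begin{lemma}\label{lem:blocks}
Assume (a), (b), (C1) and (C2). Let $Y=(y_1,\dots,y_n)=n^{-1/2}LX_n$, where $L$ is
nonrandom, bounded in norm and has $O(n)$ rows. Then
\begin{equation}\label{eq:four}
\|PY_S\|,\qquad \|PYQ\|,\qquad \|P(YWY^*-\E YWY^*)P\|,\qquad
\|Y_S^*WY_S-\E Y_S^*WY_S\|
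\end{equation}
are negligible, and $\|Y\|\le C$ w.h.p.
\end{lemma}

\begin{proof}
Both conditions pass from $X_n$ to $LX_n$; for (C2), use the projection onto the range
of $L^*P$. By (C2) and Lemma~\ref{lem:weights} applied to the matrices $Py_ky_k^*P$, the
third quantity in \eqref{eq:four} is negligible for diagonal $W$. Thus, given $\eta$, if
$\rank P/n$ is small enough then for every set $J\subset\{1,\dots,n\}$,
\begin{equation}\label{eq:PYJ}
\|PY_J\|^2\le C|J|/n+\eta\quad\text{w.h.p.}
\end{equation}
So $\|PY_S\|$ is negligible and $\|PY\|\le C$ w.h.p. Covering the indices by a bounded
number of small sets shows that $\max_k\|Py_k\|$ is negligible.

For the second quantity, fix $\theta>0$ and take $\delta$ from Lemma~\ref{lem:cross}. The
set $S=\{k:\|Qe_k\|>\delta\}$ has at most $\delta^{-2}\rank Q$ elements, and
\[
\|PYQ\|\le\|PY_S\|+\|(PY)(Q\Pi_{S^c})^*\|.
\]
For small $\eps$ both terms are at most $\theta$ w.h.p., the second by
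Lemma~\ref{lem:cross}.

For the off-diagonal part of $W$ in the third quantity, apply Lemma~\ref{lem:dec} with
$F^J=PY\Pi_JW\Pi_{J^c}Y^*P$. We always have $\|F^J\|\le\|PY\|^2$. Condition on the columns
outside $J$, and let $Q\le\Pi_J$ project onto the range of $\Pi_JW\Pi_{J^c}Y^*P$. Then
$\|F^J\|\le\|PYQ\|\,\|PY\|$, which is negligible uniformly in $J$.

The diagonal of the fourth matrix is $o_\rho(1)$ by (C1). For $J\subset S$, condition on
$Y_J$ and let $P$ project onto the range of $W^*Y_J$. Then
$\|Y_J^*WY_{S\setminus J}\|\le\|Y_S\|\,\|PY_{S\setminus J}\|$. By Lemma~\ref{lem:dec}, for
any $\theta>0$ and small $\eps$, the off-diagonal part has norm at most
$4\theta(\|Y_S\|+\|Y_S\|^2)$ w.h.p. Taking $W=I$ and $\theta=1/16$ gives $\|Y_S\|\le C$
w.h.p., and hence $\|Y\|\le C$ w.h.p.\ by a bounded covering. The claim for general $W$
follows.
\end{proof}

Gaussian columns satisfying (b) satisfy (C1) and (C2), with exponentially small failure
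probabilities. This follows from Bernstein's inequality, together with a $1/4$-net of the
unit sphere of the range of $P$ in the case of (C2).

We now linearize. Let $N=p+n$, $u_k=e_{p+k}\in\CC^N$ and
$y_k=n^{-1/2}(T_n^{1/2}x_k,0)\in\CC^N$. Let $U$ and $Y$ have these columns, and put
$V_k=\E y_ky_k^*$, so that $\|V_k\|\le C/n$. For $J\subset\{1,\dots,n\}$ define
\[
Z_J=U_JY_J^*+Y_JU_J^*,\qquad
\cS_J(W)=\sum_{k\in J}\big\{\tr(V_kW)\,u_ku_k^*+(u_k^*Wu_k)\,V_k\big\}.
\]
We omit the subscript when $J$ is the full set. Let
\[
H=A+Z,\qquad A=\frac1{\sqrt n}\begin{pmatrix}0&R_n\\R_n^*&0\end{pmatrix}.
\]
The nonzero eigenvalues of $H$ are the nonzero numbers $\pm\lambda_i^{1/2}$. By
Lemma~\ref{lem:mde}, there is a unique solution with positive imaginary part of
\begin{equation}\label{eq:mde}
M(z)=\big(A-z-\cS(M(z))\big)^{-1},\quad z\in\CC^+,
\qquad\text{and}\qquad M(z)=\int\frac{\Omega(dt)}{t-z}.
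\end{equation}
Put $\mu=N^{-1}\tr\Omega$. Write the diagonal blocks of $M(z)$ as $z\mathcal G(z^2)$ and
$z\underline{\mathcal G}(z^2)$. Block inversion in \eqref{eq:mde} gives
\eqref{eq:system}, and this is the solution meant there.

With $V_0=I/N$, we use the seminorm
\[
|W|_*=\max_{0\le k\le n}|\tr V_kW|+\frac1n\sum_{k=1}^n|u_k^*Wu_k|.
\]
It satisfies
\begin{equation}\label{eq:seminorm}
\|\cS_J(W)\|\le C|W|_*,\qquad |W|_*\le Cn^{-1}\|W\|_1,\qquad |W|_*\le C\|W\|.
\end{equation}
In Sections~\ref{sec:res} and~\ref{sec:gap} we assume (C1) and (C2), and $A$ may be
\emph{any} nonrandom Hermitian matrix.

\section{Convergence of the Resolvents}\label{sec:res}

Define
\[
G_J(z)=\big(A-z-\cS_{J^c}(M(z))+Z_J\big)^{-1}.
\]
Since $\cS_{J^c}$ preserves positivity, $\|G_J(z)\|\le1/\Im z$. These matrices interpolate
between $G_\emptyset=M$ and the resolvent of $H$.

\begin{lemma}\label{lem:global}
For each fixed $z\in\CC^+$, $|G_J(z)-M(z)|_*=o_\rho(1)$, uniformly in $J$.
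\end{lemma}

\begin{proof}
It is enough to treat $\tau=\Im z\ge\tau_0$ for a constant $\tau_0\ge1$. Indeed, by
Montel's theorem and the identity theorem, for each $z$ and $\eta$ there is $l$ with the
following property: an analytic function on $\CC^+$ with $|f(\zeta)|\le C/\Im\zeta$ and
$\max_{j\le l}|f(i\tau_0+i/j)|\le1/l$ satisfies $|f(z)|\le\eta$. Apply this to
$f=\varphi(G_J-M)$ for all linear functionals $\varphi$ dominated by $|\cdot|_*$.

Changing one column changes $G_J$ by a matrix of rank at most $2$ and norm at most
$2/\tau$. By \eqref{eq:seminorm}, the bounded differences inequality and a union bound, it
suffices to prove $e(G_J-M)\to0$, where
\[
e(W)=\max_{0\le k\le n}\E|\tr V_kW|+\frac1n\sum_{k=1}^n\E|u_k^*Wu_k|.
\]

Fix $\eta\in(0,1)$ and a large integer $m$, and put $\eps=1/m$. Split $J$ into sets
$S_1,\dots,S_m$ of size at most $2\eps n$, and let
$\Gamma_j=G_{S_1\cup\dots\cup S_j}$, so that $\Gamma_0=M$. Constants below do not depend on
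$\eta$, $\eps$ or $z$. Fix $j$, write $S=S_j$, $\Gamma=\Gamma_{j-1}$ and
$\Gamma'=\Gamma_j$, and abbreviate $U_S,Y_S,Z_S$ to $U,Y,Z$. Then
\[
(\Gamma')^{-1}=\Gamma^{-1}+Z+U\Delta U^*+\Theta,\qquad
\Delta=\diag(\tr V_kM)_{k\in S},\quad\Theta=\sum_{k\in S}(u_k^*Mu_k)V_k.
\]
Let $D=Y^*\Gamma Y$ and $W=U^*\Gamma U$. The matrix $\Gamma$ is independent of $Y$, and
$U$ has rank $|S|$. By Lemma~\ref{lem:blocks}, for large $m$ the event $\cE$ on which
\[
\|Y\|\le C,\qquad
\|U^*\Gamma Y\|+\|Y^*\Gamma U\|+\|D-\diag(\tr V_k\Gamma)\|\le\eta
\]
has probability tending to one. Set
\[
\widehat\Gamma=(I-\Gamma YU^*)\Gamma(I-UY^*\Gamma)
=\Gamma-\Gamma Z\Gamma+\Gamma YWY^*\Gamma,
\]
and note that
\[
\Gamma^{-1}+Z+UDU^*=(I+UY^*\Gamma)\Gamma^{-1}(I+\Gamma YU^*).
\]
On $\cE$, the squares of $\Gamma YU^*$ and $UY^*\Gamma$ have rank at most $|S|$ and norm
at most $C\eta$. Hence $(\Gamma^{-1}+Z+UDU^*)\widehat\Gamma=I+E_1$ with
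$\|E_1\|_1\le C\eta\eps n$, and so
\[
\Gamma'=\widehat\Gamma-\Gamma'E_1-\Gamma'U(\Delta-D)U^*\widehat\Gamma
-\Gamma'\Theta\widehat\Gamma.
\]
Also $\|\Theta\|\le C\eps$, $\|\widehat\Gamma\|\le C/\tau$ and
$\|\Gamma'-\Gamma\|_1+\|\widehat\Gamma-\Gamma\|_1\le C\eps n$. It follows that on $\cE$,
\[
\Gamma'-\Gamma=F+E_2,\qquad
F=\Gamma\Big(-Z+YWY^*-\sum_{k\in S}W_{kk}V_k\Big)\Gamma,
\]
where
\[
\frac1n\|E_2\|_1\le C\eps(\eta+\eps)+\frac C{\tau^2n}\sum_{k\in S}
\big(|\tr V_k(\Gamma-M)|+|u_k^*(\Gamma-M)u_k|\big).
\]

For a nonrandom unit vector $a$, apply the second and third estimates of \eqref{eq:four}
conditionally, with $P$ projecting onto the span of $\Gamma a$ and $\Gamma^*a$. They give
$a^*Fa\to0$ in probability, uniformly in $a$. Since $F$ is bounded on $\cE$, and each
$V_k$ is nonnegative with bounded trace, $e(F\one_\cE)\to0$. The complement of $\cE$
contributes $o(1)$ to $e(\Gamma'-\Gamma)$.

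Now sum over $j$, and expand $\Gamma_{j-1}-M=\sum_{l<j}(\Gamma_l-\Gamma_{l-1})$ in the
bound for $E_2$. As the $S_j$ are disjoint, the number
$s=\sum_je(\Gamma_j-\Gamma_{j-1})$ satisfies
\[
s\le o(1)+C(\eta+\eps)+C\tau^{-2}s.
\]
Choose $\tau_0$ with $C\tau_0^{-2}\le1/2$. Since $e(G_J-M)\le s$ and $\eta,\eps$ can be
arbitrarily small, the lemma follows.
\end{proof}

\section{Counting the Eigenvalues on Each Side of a Gap}\label{sec:gap}

In this section we assume that, for a fixed $\kappa\in(0,1)$,
\begin{equation}\label{eq:gap}
\mu([-4\kappa,4\kappa])\to0.
\end{equation}
The interval may meet the support of $\mu$. Constants may depend on $\kappa$. Let
$n_+(\cdot)$ denote the number of nonnegative eigenvalues, and put
\[
\widetilde M(z)=\int_{|t|>4\kappa}\frac{\Omega(dt)}{t-z},\qquad M_0=\widetilde M(0).
\]

\begin{theorem}\label{thm:gap}
Under \eqref{eq:gap}, for every $\eta>0$, w.h.p.
\[
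\#\{i:\lambda_i(H)>\eta\}\le n_+\big(A-\cS(M_0)\big)\le\#\{i:\lambda_i(H)\ge-\eta\}.
\]
\end{theorem}

We first transfer Lemma~\ref{lem:global} to the real axis. For a Hermitian matrix
$\widehat H$, its \emph{small projection} $P$ is the spectral projection for
$[-\kappa/2,\kappa/2]$. Its \emph{reduced inverse} $G$ is the inverse of $\widehat H$ on
the kernel of $P$, and zero on the range of $P$. Thus $\|G\|\le2/\kappa$ and
$G\widehat H=I-P$. Define
\[
H_J(z)=A-z-\cS_{J^c}(\widetilde M(z))+Z_J.
\]

\begin{lemma}\label{lem:real}
Let $E$ be nonrandom and Hermitian with $\|E\|\le\kappa/8$. Let $P$ and $G$ be the small
projection and reduced inverse of $H_J(0)+E$. For every $\theta>0$ and all nonrandom sets
$J,S$, w.h.p.\ we have $\rank P\le\theta n$ and
\[
\max_k|\tr V_k(G-M_0)|\le\frac Cn\|E\|_1+\theta,\qquad
\frac1n\sum_{k\in S}|u_k^*(G-M_0)u_k|\le C\|E\|\frac{|S|}n+\theta,
\]
where $C$ does not depend on $\theta,E,J,S$.
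\end{lemma}

\begin{proof}
For fixed $z\in\CC^+$, \eqref{eq:gap} gives $\|M(z)-\widetilde M(z)\|_1=o(n)$. By
\eqref{eq:seminorm}, the resolvent identity and Lemma~\ref{lem:global},
\begin{equation}\label{eq:global2}
|H_J(z)^{-1}-\widetilde M(z)|_*=o_\rho(1).
\end{equation}
On $|z|\le3\kappa$ the derivatives of $\widetilde M$ and $H_J$ are bounded by $C$. For real
$x$ in this disc, $H_J(x)$ is Hermitian and $H_J'(x)\le-I$. So each ordered eigenvalue of
$H_J(x)$ that lies in $[-\kappa,\kappa]$ at $x=0$ vanishes at some
$x\in[-\kappa,\kappa]$.

Fix $\tau\in(0,\kappa)$ and $x\in[-\kappa,\kappa]$, and let $r(x)$ count these eigenvalues
whose zero is within $\tau$ of $x$. Then $H_J(x+i\tau)$ has at least $r(x)$ singular values
not exceeding $C\tau$. Since $\Im H_J(x+i\tau)\le-\tau I$, \eqref{eq:global2} gives w.h.p.
\[
\frac{c\,r(x)}{\tau}\le\tau\|H_J(x+i\tau)^{-1}\|_{\rm HS}^2
\le\Im\tr H_J(x+i\tau)^{-1}\le C\tau n.
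\]
Summing over a grid of $O(1/\tau)$ points $x$, we see that $H_J(0)$ has at most $C\tau n$
eigenvalues in $[-\kappa,\kappa]$ w.h.p. As $\tau$ is arbitrary, Weyl's inequality gives
the bound on $\rank P$ for every $\theta$.

Next let $\Gamma=H_J(i\tau)^{-1}$ and $F=H_J(i\tau)-H_J(0)-E$, so that
$\|F+E\|\le C\tau$. For small $\tau$ we have $\|GF\|\le1/2$, and
\[
\Gamma-G=(I+GF)^{-1}(P\Gamma-GFG).
\]
For fixed $\tau$, the term containing $P\Gamma$ has trace norm at most
$2\tau^{-1}\rank P=n\,o_\rho(1)$. The other term has norm at most $C(\|E\|+\tau)$ and trace
norm at most $C(\|E\|_1+\tau n)$. Combine this with \eqref{eq:global2} and
$\|\widetilde M(i\tau)-M_0\|\le C\tau$, and take $\tau$ small in terms of $\theta$.
\end{proof}

The next lemma is deterministic. It shows that adding a block does not decrease $n_+$,
although the block is not small in norm.

\begin{lemma}\label{lem:step}
Given $K_1,\kappa,\eta>0$, there is $\delta>0$ with the following property. Let
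$\widehat H$ be Hermitian, with small projection $P$ and reduced inverse $G$. Let $U,Y$ be
matrices of the same size, let $\Delta,\Theta$ be Hermitian, and let $0<\eps\le\delta$.
Suppose that
\begin{gather}
\|U\|\le1,\qquad\|Y\|\le K_1,\qquad\|PY\|^2\le K_1\eps,\qquad\|\Theta\|\le K_1\eps,
\label{eq:h1}\\
\|U^*GY\|\le\delta,\qquad\|PYU^*P\|\le\delta\eps,\label{eq:h2}\\
\Delta\ge Y^*GY+\eta I,\qquad P\Theta P\ge PYU^*GUY^*P+\eta\eps P.\label{eq:h3}
\end{gather}
Then $\widehat H'=\widehat H+UY^*+YU^*+U\Delta U^*+\Theta$ satisfies
$n_+(\widehat H')\ge n_+(\widehat H)$.
\end{lemma}

\begin{proof}
Let $v$ lie in the nonnegative spectral subspace of $\widehat H$. Put $v_0=Pv$ and
$v_1=v-v_0$, so that $v^*\widehat Hv\ge\frac\kappa2\|v_1\|^2$. For $\delta<1$ define,
linearly in $v$,
\[
b=Y^*v_0,\qquad a=(I+U^*GY)^{-1}U^*(v-GUb),\qquad h=Ya+Ub,\qquad w=v-Gh.
\]
Then $U^*w=a$. Write $Z=UY^*+YU^*$ and $w_1=w-v_0=v_1-Gh$. We have
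\begin{align*}
w^*\widehat Hw&=v^*\widehat Hv-2\Re\,v_1^*h+h^*Gh,\\
w^*Zw&=2\Re\,(b^*U^*w+w_1^*Ya)=v_0^*Zv_0+2\Re\,w_1^*h.
\end{align*}
Therefore
\[
w^*\widehat H'w=v^*\widehat Hv+v_0^*Zv_0-h^*Gh+a^*\Delta a+w^*\Theta w.
\]
Let $\sigma^2=\|v_1\|^2+\|a\|^2+\eps\|v_0\|^2$. By \eqref{eq:h1},
$\|b\|+\|w_1\|\le C\sigma$. By \eqref{eq:h1} and \eqref{eq:h2},
\begin{gather*}
|v_0^*Zv_0|\le2\delta\sigma^2,\qquad
|w^*\Theta w-v_0^*\Theta v_0|\le C\sqrt\eps\,\sigma^2,\\
|h^*Gh-a^*Y^*GYa-b^*U^*GUb|\le C\delta\sigma^2.
\end{gather*}
Now \eqref{eq:h3} gives
$w^*\widehat H'w\ge(\min(\kappa/2,\eta)-C\sqrt\delta)\sigma^2$. For small $\delta$ this is
positive whenever $v\ne0$. So $v\mapsto w$ is injective and $\widehat H'$ is positive
definite on its image. The min-max principle finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
We choose, in this order and independently of $n$, a large $\Lambda\ge1$, a small
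$\eta_0>0$, a large integer $m$ and a small $\theta>0$. Put $\eps=1/m$, and split
$\{1,\dots,n\}$ into sets $S_1,\dots,S_m$ of size at most $2\eps n$. Define
\[
\eta_j=\eta_0(1+\Lambda^2\eps)^j,\qquad
E_j=\sum_{l=1}^j\eta_l\big(U_{S_l}U_{S_l}^*+\Lambda\eps I\big),\qquad
\widehat H_j=H_{S_1\cup\dots\cup S_j}(0)+E_j.
\]
Then $\widehat H_0=A-\cS(M_0)$ and $\widehat H_m=H+E_m$. The $U_{S_l}U_{S_l}^*$ are
mutually orthogonal projections, and $\eps\sum_{l<j}\eta_l\le\eta_j/\Lambda^2$. Hence
\begin{equation}\label{eq:E}
\|E_{j-1}\|\le2\eta_j,\qquad n^{-1}\|E_{j-1}\|_1\le C\eta_j/\Lambda.
\end{equation}
We require $2\Lambda\eta_0e^{2\Lambda^2}\le\min(\eta,\kappa/8)$. Then, for every $m$ and
$j\le m$, we have $\Lambda\eta_j\le1$ and $\|E_j\|\le\min(\eta,\kappa/8)$.

Fix $j$ and put $S=S_j$. The passage from $\widehat H_{j-1}$ to $\widehat H_j$ has the
form in Lemma~\ref{lem:step}, with $U_S$, $Y_S$ and
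\[
\Delta=\diag(\tr V_kM_0)_{k\in S}+\eta_jI,\qquad
\Theta=\sum_{k\in S}(u_k^*M_0u_k)V_k+\Lambda\eps\eta_jI.
\]
The small projection $P$ and reduced inverse $G$ of $\widehat H_{j-1}$ are independent of
$Y_S$, and $\rank P=n\,o_\rho(1)$ by Lemma~\ref{lem:real}. By Lemma~\ref{lem:blocks} and
\eqref{eq:PYJ}, the bounds \eqref{eq:h1} hold w.h.p., with $K_1$ independent of our four
parameters. Let $\delta$ be given by Lemma~\ref{lem:step} for $K_1,\kappa,\eta_0/2$. By
Lemma~\ref{lem:blocks}, we may take $m\ge1/\delta$ so large that w.h.p.
\[
\|U_S^*GY_S\|\le\delta,\qquad\|Y_S^*GY_S-\diag(\tr V_kG)\|\le\eta_0/8.
\]
With $m$ now fixed, the same lemma and the bound on $\rank P$ give w.h.p.
\[
\|PY_SU_S^*P\|\le\theta,\qquad
\Big\|P\Big(Y_SU_S^*GU_SY_S^*-\sum_{k\in S}(u_k^*Gu_k)V_k\Big)P\Big\|\le\theta.
\]
Thus \eqref{eq:h2} holds if $\theta\le\delta\eps$. By Lemma~\ref{lem:real} and
\eqref{eq:E}, w.h.p.
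\begin{align*}
\Delta-Y_S^*GY_S&\ge(\eta_j-C\eta_j/\Lambda-\eta_0/8-\theta)I,\\
P(\Theta-Y_SU_S^*GU_SY_S^*)P&\ge\big((\Lambda-C)\eps\eta_j-C\theta\big)P,
\end{align*}
with $C$ independent of the four parameters. For $\Lambda\ge4C+1$ and small $\theta$, this
is \eqref{eq:h3} with $\eta_0/2$ in place of $\eta$.

Since $m$ is fixed, w.h.p.\ $n_+(\widehat H_0)\le\dots\le n_+(\widehat H_m)$. As
$\|E_m\|\le\eta$, the second inequality of the theorem follows. Replacing $(A,Y)$ by
$(-A,-Y)$ reflects $\Omega$ and changes the sign of $M_0$. The second inequality for $-H$
then implies the first for $H$.
\end{proof}

\section{Completing the Proof}\label{sec:complete}

For probability measures on $\mathbb R$, let $d_\infty$ be the supremum distance between
their quantile functions. Thus $d_\infty(\nu_1,\nu_2)\le\eta$ if and only if
$\nu_1((t+\eta,\infty))\le\nu_2((t,\infty))$ for all $t$, and the same holds with
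$\nu_1,\nu_2$ exchanged. This distance is lower semicontinuous under weak convergence.
Write $\mu_H$ for the ESD of $H$.

\subsection{Proof that (i) implies (ii)}

We compare $H$ with an enlarged Gaussian model, a device familiar from free probability
(see \cite{BBvH}). For $m\ge1$, let $H^{(m)}$ be built from $A\otimes I_m$, the $nm$ vectors
$u_k\otimes e_l$, and independent centered complex Gaussian vectors $y_{kl}$ with
covariance $m^{-1}V_k\otimes I_m$. This is a model of the same kind, with dimensions
$(pm,nm)$. Its map $\cS$ sends $W\otimes I_m$ to $\cS(W)\otimes I_m$. So its solution of
\eqref{eq:mde} is $M\otimes I_m$, and it has the same measure $\mu$.

For fixed $n$, Lemma~\ref{lem:global} shows that $\mu_{H^{(m)}}\to\mu$ weakly in
probability as $m\to\infty$. The upper-left block of $(H-z)^{-1}$ is $z(B_n-z^2)^{-1}$,
and likewise for $H^{(m)}$. So the same lemma identifies $F_n$ as the limiting ESD of the
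enlarged covariance matrices. In particular, $F_n$ is a probability distribution, it equals
$F^{y_n,H_n}$ in the commuting case by \cite{ZBH}, and
\[
\mu((t,\infty))=\frac pN\big(1-F_n(t^2)\big),\qquad t\ge0.
\]
The same relation links $\mu_H$ with the ESD of $B_n$. It is therefore enough to prove
$d_\infty(\mu_H,\mu)=o_\rho(1)$. By lower semicontinuity and Fatou's lemma,
\[
\PP\big(d_\infty(\mu_H,\mu)>3\eta\big)
\le\sup_m\PP\big(d_\infty(\mu_H,\mu_{H^{(m)}})>3\eta\big).
\]
So fix $\eta\in(0,1)$ and an arbitrary sequence $m_n$, and let $\nu_1,\nu_2$ be $\mu_H$ and
$\mu_{H^{(m_n)}}$, in either order. All preceding results apply to both models. It suffices
to show that w.h.p.
\begin{equation}\label{eq:goal}
\nu_1((x+\eta,\infty))\le\nu_2([x-\eta,\infty))\qquad\text{for all }x\in\eta\mathbb Z.
\end{equation}
Let $C_0$ bound $\|Z\|$ w.h.p.\ in both models. By Weyl's inequality,
$d_\infty(\nu_1,\nu_2)\le2C_0$ w.h.p.

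\emph{One point.} We first prove the inequality in \eqref{eq:goal} at an arbitrary
nonrandom point $x$, which may depend on $n$. Replacing $A$ by $A-xI$, we may take $x=0$.
Arguing along subsequences, we may assume $\mu([-\eta/2,\eta/2])\to\omega\ge0$.

If $\omega=0$, apply Theorem~\ref{thm:gap} to both models. The fraction
$n_+(A-\cS(M_0))/N$ is the same for both, and w.h.p.\ it lies between the two sides of
\eqref{eq:goal}.

Let $\omega>0$. By Lemma~\ref{lem:global}, $\int\varphi\,d(\nu_j-\mu)=o_\rho(1)$ for
continuous compactly supported $\varphi$, because the functions $(t-z)^{-1}$,
$z\notin\mathbb R$, span a dense subspace of $C_0(\mathbb R)$. Let $f$ rise linearly from
$0$ to $1$ on $[\eta/2,\eta]$ and be constant on each side. Let $g$ do the same on
$[-\eta,-\eta/2]$. The function $f$ is the sum of a compactly supported continuous function
and a function with arbitrarily small Lipschitz constant. Since
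$d_\infty(\nu_1,\nu_2)\le2C_0$, it follows that $\int f\,d(\nu_1-\nu_2)=o_\rho(1)$. Also
$\int(g-f)\,d\nu_2\ge\omega/2$ w.h.p. Hence $\int f\,d\nu_1\le\int g\,d\nu_2$ w.h.p., which
gives the inequality.

\emph{All points.} As $A$ may be unbounded, a union bound is not enough. Choose $\ell>C_0$
with $C_0^2/(\ell-C_0)\le\eta/2$. By Lemma~\ref{lem:blocks} there is $\gamma>0$ such that,
in both models, $\|PZP\|\le\eta/2$ w.h.p.\ for every nonrandom projection $P$ whose rank is
at most $2\gamma$ times the dimension.

For $x\in\eta\mathbb Z$, let $P_x$ be the spectral projection of $A$ for
$[x-\ell,x+\ell]$. Then $\sum_x\rank P_x\le(2\ell/\eta+1)N$. So only a bounded number of
points have $\rank P_x>\gamma N$, and the previous step handles these. The other points
can be divided into a bounded number of groups, each of total rank at most $2\gamma N$.
Apply the bound on $PZP$ to the sum of the ranges in each group. Then w.h.p.\
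$\|P_xZP_x\|\le\eta/2$ for all these points simultaneously.

For such an $x$, let $v$ lie in the spectral subspace of $A$ for $[x,\infty)$. With
$v_0=P_xv$ and $v_1=v-v_0$,
\[
v^*(H-x)v\ge(\ell-C_0)\|v_1\|^2-2C_0\|v_0\|\|v_1\|-\tfrac\eta2\|v_0\|^2\ge-\eta\|v\|^2.
\]
The same argument applies to $-H$ and to the enlarged model. By the min-max principle,
\[
\nu_1((x+\eta,\infty))\le\mu_A([x,\infty))\le\nu_2([x-\eta,\infty)).
\]
This proves \eqref{eq:goal}, and hence (ii).

\subsection{Proof that (ii) implies (iii) and (iii) implies (i)}

From now on $Y=X_n/\sqrt n$ and $R=R_n/\sqrt n$. A superscript $g$ refers to Gaussian noise
with the same column covariances. It has the same $F_n$ and satisfies (ii). Thus
$\supp F_n$ is bounded when $R$ and $T_n$ are, and so (ii) implies (iii).

Assume (iii) and fix $\eta\in(0,1/3)$. The quantiles of $F_n$ are dense in its support.
Combining (iii) with (ii) for Gaussian noise, we get for every pair allowed in (iii) that
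w.h.p.
\begin{equation}\label{eq:compare}
\text{every eigenvalue of $B_n$ is within $\eta$ of $0$ or of an eigenvalue of $B_n^g$.}
\end{equation}
Taking $R=0$ and $T_n=I$ gives $\|Y\|,\|Y^g\|\le C_0$ w.h.p., for a constant $C_0$.

To prove (C2), let $\rank P\le\eps n$ and $\Lambda=K+(C_0+1)^2$. Take $T_n=P$, and choose
$R$ with $RR^*=\Lambda P-P(\E YY^*)P$. The signals $\pm R$ give the matrices
\[
B_\pm=\Lambda P+P(YY^*-\E YY^*)P\pm(PYR^*+RY^*P).
\]
For small $\eps$, Lemma~\ref{lem:blocks} gives $\|B_\pm^g-\Lambda P\|\le\eta$ w.h.p. For a
unit vector $v$ in the range of $P$, we have $\|(\pm R+PY)^*v\|\ge1$ when $\|Y\|\le C_0$.
Thus \eqref{eq:compare} forces $\|B_\pm-\Lambda P\|\le2\eta$ w.h.p. Averaging over the two
signs gives (C2).

To prove (C1), it suffices by linearity to take $W=T$ with $0\le T\le I$ and
$\rank T\le p/2$. Let $|S|\le\eps n\le p/2$ and take $T_n=T$. Choose the columns of $R$ to
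be orthogonal vectors in $\ker T$, with squared norm $\Lambda-\E y_k^*Ty_k$ for $k\in S$
and zero otherwise. Here $\Lambda$ is a large constant. Then $TR=0$, so the pair commutes.
The nonzero eigenvalues of $B_n$ are those of
\[
R^*R+Y^*TY=\Lambda\Pi_S+\Xi,\qquad\Xi=Y^*TY-\Pi_S\E Y^*TY,
\]
and $\|\Xi\|,\|\Xi^g\|\le C_1$ w.h.p. Take $\Lambda=2C_1+s$ with
$s\ge\max(1,C_1^2/\eta)$. In block form,
\[
\Lambda\Pi_S+\Xi\le\diag\big(\Lambda+\Xi_{SS}+C_1^2/s,\ \Xi_{S^cS^c}+s\big).
\]
With interlacing, this shows that the largest $|S|$ eigenvalues are within $\eta$ of those
of $\Lambda+\Xi_{SS}$. By Weyl's inequality they are at least $C_1+s$, and the other
eigenvalues are at most $C_1$. The same holds for the Gaussian model, where
$\|\Xi^g_{SS}\|\le\eta$ w.h.p.\ for small $\eps$. So \eqref{eq:compare} gives
$\|\Xi_{SS}\|\le4\eta$ w.h.p. Taking diagonal entries and covering the indices by a bounded
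number of sets $S$ yields (C1). Theorem~\ref{thm:main} is proved. \qed

\section{Proofs of Theorem~\ref{thm:cases} and Corollary~\ref{cor:as}}\label{sec:cases}

We keep the notation $Y=(y_{ik})=X_n/\sqrt n$.

\begin{proof}[Proof of Theorem~\ref{thm:cases}(1)]
Condition \eqref{eq:rowcol} follows from (C1) with $W=I$, and from (C2) applied to a
bounded number of coordinate projections. Conversely, assume \eqref{eq:rowcol}.

\emph{Step 1: weighted sums.} Apply Lemma~\ref{lem:weights} to the independent matrices
$\diag(|y_{ik}|^2)_{i\le p}$, $k\le n$, and then with rows and columns exchanged. It shows
that \eqref{eq:rowcol} persists when bounded weights $c_k$ and $c_i$ are inserted in the
first and second sums. Hence the largest row norm of $Y\Pi_S$ and the largest column norm
of $\Pi_{S'}Y$ are negligible. By a bounded covering, $\max_{i,k}|y_{ik}|=o_\rho(1)$.
Also, (C1) holds for diagonal $W$.

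\emph{Step 2: proof of (C1).} Let $\cE$ be the event that all columns of $Y$ have norm at
most $C$ and all entries have modulus at most $\delta$. It holds w.h.p.\ for each fixed
$\delta>0$. For a column $y$ and $J\subset\{1,\dots,p\}$, put $F^J=y^*\Pi_JW\Pi_{J^c}y$.
Given $\Pi_{J^c}y$ of norm at most $C$, this is a linear form in the conjugates of the
coordinates in $J$, with a coefficient vector of norm at most $C$. Truncate these
coordinates at $\delta$. The resulting sum has mean $O(\delta^{-1}n^{-1/2})$, variance
$O(1/n)$ and summands bounded by $C\delta$. By Lemma~\ref{lem:bennett},
\[
\PP(\cE,\ |F^J|>\eta)\le n^{-\alpha-2}
\]
if $\delta$ is small in terms of $\eta$ and $n$ is large. Lemma~\ref{lem:dec} and a union
bound over the columns now handle the off-diagonal part of $W$.

\emph{Step 3: $\|\Pi_{S'}Y\Pi_S\|$ is negligible.} This is an estimate of the type proved
by Seginer \cite{Seg} for i.i.d.\ entries. Let $Y'=\Pi_{S'}Y\Pi_S$ and $\eta\in(0,1)$. Take
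$\delta\le1/2$ from Lemma~\ref{lem:cross}, for the constant $K/\eta^2$ and $\theta=1/64$.
For $a=2^j\eta$, $j\ge1$, let $\cE_a$ be the event that $a/2<\|Y'\|\le a$ and all rows and
columns of $Y'$ have norm at most $\delta\eta$. Only $O(\log n)$ of these events are
nonempty.

Let $\eps\le\delta$ and $J\subset S'$. Condition on the rows outside $J$, and apply
Lemma~\ref{lem:cross} to $V=\Pi_JY'/a$ and $W=\Pi_{J^c}Y'/a$. This gives
\[
\PP\big(\cE_a,\ \|\Pi_JY'Y'^*\Pi_{J^c}\|>a^2/64\big)\le n^{-\alpha-1}.
\]
By Lemma~\ref{lem:dec}, outside probability $64n^{-\alpha-1}$ the event $\cE_a$ implies
$a^2/4<\|Y'Y'^*\|\le\delta^2\eta^2+a^2/8$, which is impossible. With Step 1, we conclude
that $\|Y'\|\le\eta$ w.h.p.\ for small $\eps$. A bounded covering gives $\|Y\|\le C$
w.h.p.

\emph{Step 4: $\|PYQ\|$ is negligible.} For a small $\delta$, let
$S=\{k:\|Qe_k\|>\delta\}$ and $S'=\{i:\|Pe_i\|>\delta\}$. Each has at most
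$\eps n/\delta^2$ elements, and
\[
\|PYQ\|\le\|(PY)(Q\Pi_{S^c})^*\|+\|(\Pi_SY^*)(P\Pi_{S'^c})^*\|+\|\Pi_{S'}Y\Pi_S\|.
\]
The largest column norms of $PY$ and $\Pi_SY^*$ are negligible, by Steps 2 and 1
respectively. Choose $\delta$ and then $\eps$ small. Lemma~\ref{lem:cross} bounds the first
two terms, with $p$ in place of $n$ for the second, and Step 3 bounds the third.

\emph{Step 5: proof of (C2).} The diagonal of $YY^*-\E YY^*$ is $o_\rho(1)$ by
\eqref{eq:rowcol}, and $\E YY^*$ is diagonal. For the rest, use Lemma~\ref{lem:dec} with
$F^J=P\Pi_JYY^*\Pi_{J^c}P$. Condition on the rows outside $J$. Let $P'\le\Pi_J$ and $Q$
project onto the ranges of $\Pi_JP$ and $Y^*\Pi_{J^c}P$. Then
$\|F^J\|\le\|P'YQ\|\,\|Y\|$, and Step 4 applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}(2)]
We must derive (C2) from (C1). Let $\rank P\le\eps n$, and let $u$ range over a $1/4$-net
of the unit sphere of its range, with at most $9^{2\eps n}$ points. Put $a_k=|u^*y_k|$. It
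suffices to bound $\sum_k(a_k^2-\E a_k^2)$ on the net. Split each term according to whether
$a_k\le\ell/\sqrt n$.

By Hoeffding's inequality, the centered sum of the bounded parts is at most $\eta$ in
modulus on the whole net, outside probability $2\cdot9^{2\eps n}e^{-2\eta^2n/\ell^4}$. The
remaining parts have total expectation at most $K\ell^{-\beta}$. By (C1),
$\max_k\|Py_k\|^2\le2K\eps$ w.h.p. So Lemma~\ref{lem:compress}, with $v_k=w_k=Py_k$, bounds
their sum by $C(\eps+\ell^{-\beta/2})$ w.h.p. Choose $\ell$ large and then $\eps$ small.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:as}]
In both cases the array satisfies the domination condition of case (1). For every
$\delta>0$ we have $\sum_j4^j\PP(|\xi|>\delta2^{j/2})<\infty$. All corners with $n\le2^j$
lie in the corner with $n=\lceil K^2\rceil2^j$. By the Borel--Cantelli lemma,
$\max_{i\le q,k\le n}|\xi_{ik}|/\sqrt n\to0$ almost surely. So we can choose nonrandom
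$\delta_n\to0$, with $\delta_n\sqrt n\ge1$, decreasing so slowly that almost surely this
ratio is eventually at most $\delta_n$, and
$\delta_n^{-2}\E|\xi|^4\one\{|\xi|>\delta_n\sqrt n\}\to0$. Then
\begin{equation}\label{eq:trunc}
\sum_{i,k}\E|\xi_{ik}|^2\one\{|\xi_{ik}|>\delta_n\sqrt n\}=o(n).
\end{equation}
Let $\xi_{ik}'=\xi_{ik}\one\{|\xi_{ik}|\le\delta_n\sqrt n\}$. With new independent uniform
signs $s_{ik}$, put
\[
\hat\xi_{ik}=\xi'_{ik}-\E\xi'_{ik}+(1-\operatorname{Var}\xi'_{ik})^{1/2}s_{ik}.
\]
These variables are standardized, so using them does not change $F_n$. By
\eqref{eq:trunc}, the matrix $(\hat\xi_{ik}-\xi_{ik})$ has Hilbert--Schmidt norm
$o(\sqrt n)$ almost surely. The numbers $\lambda_i^{1/2}$ therefore change uniformly by
$o(1)$.

Take $\rho_n=n^{-2}$. We have $|\hat\xi_{ik}|\le3\delta_n\sqrt n$, and the fourth moments
sum to $O(n)$ along each row and column. By Lemma~\ref{lem:bennett}, each sum of
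$(|\hat\xi_{ik}|^2-1)/n$ along a row or column, with bounded weights, exceeds $\eta$ in
modulus with probability smaller than any power of $1/n$. In case (1) this gives
\eqref{eq:rowcol}, and Theorem~\ref{thm:cases}(1) applies.

In case (2), this estimate and Step 2 above both work column by column. They therefore
allow the matrix $L_{nk}^*WL_{nk}$ for column $k$, which gives (C1). The marginals have
bounded fourth moments, so Theorem~\ref{thm:cases}(2) applies.

The Borel--Cantelli lemma gives almost sure convergence. For the last assertion, note that
$F_n^{-1}(t)\le a'$ for $t\le F_n(a)$, while $F_n^{-1}(t)\ge b'$ for $t>F_n(a)$.
\end{proof}

\section{Mathematical Tools}\label{sec:tools}

The notation of this section is local. The first two lemmas are known.

\begin{lemma}[\cite{HRS}; Proposition 2.1 of \cite{AEK}]\label{lem:mde}
Let $A$ be Hermitian. Let $\cS$ be a linear map on matrices that preserves nonnegative
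definiteness and is self-adjoint for the Hilbert--Schmidt product. For $z\in\CC^+$, the
equation $M=(A-z-\cS(M))^{-1}$ has a unique solution with $\Im M>0$. Moreover
$M(z)=\int(t-z)^{-1}\Omega(dt)$, where $\Omega$ is a measure with nonnegative definite
values and $\Omega(\mathbb R)=I$.
\end{lemma}

\begin{lemma}[Bennett's inequality]\label{lem:bennett}
Let $\zeta_i$ be independent, real and centered, with $|\zeta_i|\le b$ and
$\sum_i\E\zeta_i^2\le s$. Then $\PP(|\sum_i\zeta_i|>t)\le2(es/(bt))^{t/b}$ for $t>0$.
\end{lemma}

\begin{lemma}\label{lem:weights}
Let $D_k\ge0$ be independent random matrices with $\|\sum_k\E D_k\|\le K$. Suppose that
$q=\PP(\|\sum_k(D_k-\E D_k)\|>\eta)\le\eta/K$. Then for nonrandom $|c_k|\le1$,
\[
\PP\Big(\Big\|\sum_kc_k(D_k-\E D_k)\Big\|>40\eta\Big)\le(8K/\eta+20)q.
\]
\end{lemma}

\begin{proof}
Write $\bar D_J=\sum_{k\in J}(D_k-\E D_k)$, and $\bar D$ for the full sum. For a unit vector
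$u$, the variable $u^*\bar Du$ is centered and at least $-K$, so
$\E|u^*\bar Du|\le2(\eta+Kq)\le4\eta$. By Jensen's and Markov's inequalities,
$\PP(|u^*\bar D_{J^c}u|\le8\eta)\ge1/2$. Condition on $\bar D_J$ and choose $u$ with
$|u^*\bar D_Ju|=\|\bar D_J\|$. This gives $\PP(\|\bar D_J\|>9\eta)\le2q$.

If $c_k\in[0,1]$, round the weights down to multiples of $1/l$, where
$l=\lceil K/\eta\rceil+1$. The rounded sum is an average of $l$ matrices $\bar D_J$. When
$\|\bar D\|\le\eta$, positivity bounds the rounding error by $(K+\eta)/l\le\eta$. So the
norm exceeds $10\eta$ with probability at most $(2l+1)q$. Split general weights into four
such parts.
\end{proof}

The next lemma is a form of decoupling by random partitions \cite{BT}.

\begin{lemma}\label{lem:dec}
Let $F_{kl}$, $k\ne l$, be finitely many random matrices, and put
$F^J=\sum_{k\in J,\,l\notin J}F_{kl}$. Let $a,b\ge0$ be random variables and $\cE$ an
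event. Suppose that, for every $J$, $\|F^J\|\le b$ and $\PP(\cE,\|F^J\|>a)\le q$. Then for
$\theta>0$,
\[
\PP\Big(\cE,\ \Big\|\sum_{k\ne l}F_{kl}\Big\|>4a+4\theta b\Big)\le q/\theta.
\]
\end{lemma}

\begin{proof}
The sum equals four times the average of $F^J$ over all $J$. Apply Markov's inequality to
the proportion of sets $J$ for which $\cE$ holds and $\|F^J\|>a$.
\end{proof}

When $v_k=w_k$, the following estimate is close to Tikhomirov's bound for heavy-tailed
covariance matrices \cite{Tik}. We need a version for pairs. Its proof combines the
perceptron mistake bound \cite{Nov} with the counting argument of sample compression
\cite{LW}.

\begin{lemma}\label{lem:compress}
Let $(v_k,w_k)$, $k\le n$, be independent pairs of random vectors, and put
$\phi_k(u,u')=\min(|u^*v_k|,|u'^*w_k|)$. Suppose that
\[
\sum_k\PP(\phi_k(u,u')>t)\le Kn(t\sqrt n)^{-2-\beta}
\qquad\text{for all }t>0,\ \|u\|,\|u'\|\le1.
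\]
There are $C,\ell_0,n_0$, depending only on $K,\beta,\alpha$, such that the following holds
for $\ell\ge\ell_0$, $0<\delta\le1$ and $n\ge n_0$. Outside an event of probability
$n^{-\alpha-2}$, if all $v_k$ and $w_k$ have norm at most $\delta$, then
\[
\sup_{\|u\|,\|u'\|\le1}\sum_k\phi_k(u,u')^2\,\one\{\phi_k(u,u')>\ell/\sqrt n\}
\le C(\delta^2+\ell^{-\beta/2}).
\]
\end{lemma}

\begin{proof}
Put $r_j=2^j\ell$ and $t_j=r_j/\sqrt n$, for those $j\ge0$ with $t_j<1$. If there are none,
the claim is trivial.

\emph{Encoding.} Suppose the norms are at most $\delta$, and fix $u,u'$. Start from
$\hat u=0$ and run through the scales in decreasing order. At scale $j$, as long as some $k$
has $|(u-\hat u)^*v_k|>t_j/2$, choose $\omega\in\{\pm1,\pm i\}$ with
$\Re\,\omega(u-\hat u)^*v_k\ge t_j/4$ and add $\omega t_jv_k/(4\delta^2)$ to $\hat u$. Each
step decreases $\|u-\hat u\|^2$ by at least $t_j^2/(16\delta^2)$. Construct $\hat u'$ from
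$u'$ and the $w_k$ in the same way. Let $m_j$ be the total number of steps at scale $j$,
and put $q_j=\sum_{l\ge j}2^{l-j}m_l$. Then
\begin{equation}\label{eq:mistakes}
\sum_jq_jt_j^2\le2\sum_jm_jt_j^2\le64\delta^2.
\end{equation}
After scale $j$ we have $\|\hat u\|,\|\hat u'\|\le2$ and
\begin{equation}\label{eq:code}
\hat u=\frac{t_j}{4\delta^2}\sum_kz_kv_k,\qquad
\hat u'=\frac{t_j}{4\delta^2}\sum_kz_k'w_k.
\end{equation}
The real and imaginary parts of $z_k,z'_k$ form a point of $\mathbb Z^{4n}$, which we call
a code, of $\ell^1$ norm at most $q_j$. Moreover, $\phi_k(u,u')>t_j$ implies
$\phi_k(\hat u,\hat u')>t_j/2$.

\emph{Union bound.} Fix $j$, an integer $1\le q\le n$ and a nonrandom code of norm at most
$q$. Define $\hat u,\hat u'$ by \eqref{eq:code}, and condition on the at most $q$ pairs used
by the code. Suppose $\|\hat u\|,\|\hat u'\|\le2$. The number of unused $k$ with
$\phi_k(\hat u,\hat u')>t_j/2$ is then a sum of independent indicators, with mean at most
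$\lambda=4^{2+\beta}Knr_j^{-2-\beta}$. For a constant $B\ge1$ put
\[
h=Bq+nr_j^{-2-\beta/2}.
\]
The count cannot reach $h$ if $h>n$, so assume $h\le n$. For large $\ell_0$ and
$c=\beta/(8+2\beta)$,
\[
e\lambda/h\le e^{-1}r_j^{-\beta/4}\le(h/(en))^c.
\]
By Chernoff's bound, the count reaches $h$ with probability at most
$\exp(-ch\log(en/h))$. Since $x\log(en/x)$ increases on $(0,n]$, the number of codes is at
most
\[
2^q\binom{4n+q}q\le(en/q)^{4q}\le\exp\Big(\frac{4(1+\log B)}B\,h\log\frac{en}h\Big).
\]
Choose $B$ with $4(1+\log B)/B\le c/2$ and $cB/2\ge\alpha+5$. As $h\ge B$, the probability
that some code reaches $h$ is at most $(B/(en))^{cB/2}$. The sum over $q$ and $j$ is at
most $n^{-\alpha-2}$ for large $n$.

\emph{Conclusion.} Outside this event, for all $u,u'$ and $j$,
\[
N_j:=\#\{k:\phi_k(u,u')>t_j\}\le(B+1)q_j+nr_j^{-2-\beta/2}.
\]
Here the case $q_j>n$ is trivial, and $q_j=0$ forces $N_j=0$. The sum in the lemma is at
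most $4\sum_jt_j^2N_j$, so \eqref{eq:mistakes} completes the proof.
\end{proof}

\begin{lemma}\label{lem:cross}
Given $K\ge1$, $\theta>0$ and $\alpha\ge0$, there are $\delta>0$ and $n_0$ with the
following property. Let $V$ have $n\ge n_0$ independent centered columns $v_k$, lying in a
nonrandom subspace of dimension at most $\delta n$, with $\|\E v_kv_k^*\|\le K/n$. Let
$W=(w_1,\dots,w_n)$ be nonrandom, with $\|W\|\le K$, $\rank W\le\delta n$ and
$\max_k\|w_k\|\le\delta$. Then
\[
\PP\Big(\|V\|\le K,\ \max_k\|v_k\|\le\delta,\ \|VW^*\|>\theta\Big)\le n^{-\alpha-1}.
\]
\end{lemma}

\begin{proof}
For unit vectors $u,u'$ write $a_k=u^*v_k$ and $b_k=w_k^*u'$. Using $1/4$-nets of the
relevant spheres, $\|VW^*\|\le2\max|\sum_ka_kb_k|$, where the maximum is over at most
$9^{4\delta n}$ nonrandom pairs. We split the sum into three parts, using a large constant
$\ell$.

The sum of the terms with $|a_k|\le\ell^2/\sqrt n$ has mean at most $K^2/\ell^2$ in modulus,
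because $\E a_k=0$, $\E|a_k|^2\le K/n$ and $\sum_k|b_k|\le K\sqrt n$. By Hoeffding's
inequality it is within $\theta/8$ of its mean for all the pairs, outside probability
$4\cdot9^{4\delta n}\exp(-c\theta^2n/(K^2\ell^4))$.

Now work on the event in the statement. The terms with $|a_k|>\ell^2/\sqrt n$ and
$|b_k|\le\ell/\sqrt n$ contribute at most $\ell^{-1}\sum_k|a_k|^2\le K^2/\ell$.

In the remaining terms, $\phi_k=\min(|a_k|,|b_k|)$ exceeds $\ell/\sqrt n$. At most $K^2/t^2$
indices have $|b_k|>t$, and $\PP(|a_k|>t)\le K/(nt^2)$. So Lemma~\ref{lem:compress} applies
with $\beta=2$. Since $|a_kb_k|\le\phi_k(|a_k|+|b_k|)$, the Cauchy--Schwarz inequality
bounds these terms by $C(\delta^2+1/\ell)^{1/2}$, outside probability $n^{-\alpha-2}$.
Choose $\ell$ large and then $\delta$ small.
\end{proof}

\begin{thebibliography}{99}\small

\bibitem{AEK} O.~Ajanki, L.~Erd\H{o}s and T.~Kr\"uger. Stability of the matrix Dyson
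equation and random matrices with correlations. \emph{Probab. Theory Related Fields}
\textbf{173} (2019).

\bibitem{BHSZ} Z.~D.~Bai, J.~Hu, J.~W.~Silverstein and H.~Zhou. No eigenvalues outside the
support of the limiting spectral distribution of large dimensional noncentral sample
covariance matrices. arXiv:2303.12478.

\bibitem{BHSZ2} Z.~D.~Bai, J.~Hu, J.~W.~Silverstein and H.~Zhou. Exact separation of
eigenvalues of large dimensional noncentral sample covariance matrices. arXiv:2308.03481.

\bibitem{BS98} Z.~D.~Bai and J.~W.~Silverstein. No eigenvalues outside the support of the
limiting spectral distribution of large-dimensional sample covariance matrices.
\emph{Ann. Probab.} \textbf{26} (1998).

\bibitem{BS99} Z.~D.~Bai and J.~W.~Silverstein. Exact separation of eigenvalues of large
dimensional sample covariance matrices. \emph{Ann. Probab.} \textbf{27} (1999).

\bibitem{BS12} Z.~D.~Bai and J.~W.~Silverstein. No eigenvalues outside the support of the
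limiting spectral distribution of information-plus-noise type matrices.
\emph{Random Matrices Theory Appl.} \textbf{1} (2012).

\bibitem{BSY} Z.~D.~Bai, J.~W.~Silverstein and Y.~Q.~Yin. A note on the largest eigenvalue
of a large dimensional sample covariance matrix. \emph{J. Multivariate Anal.} \textbf{26}
(1988).

\bibitem{BZ} Z.~D.~Bai and W.~Zhou. Large sample covariance matrices without independence
structures in columns. \emph{Statist. Sinica} \textbf{18} (2008).

\bibitem{BBvH} A.~S.~Bandeira, M.~T.~Boedihardjo and R.~van Handel. Matrix concentration
inequalities and free probability. \emph{Invent. Math.} \textbf{234} (2023).

\bibitem{BC} S.~T.~Belinschi and M.~Capitaine. Spectral properties of polynomials in
independent Wigner and deterministic matrices. \emph{J. Funct. Anal.} \textbf{273} (2017).

\bibitem{BBK} F.~Benaych-Georges, C.~Bordenave and A.~Knowles. Spectral radii of sparse
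random matrices. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{56} (2020).

\bibitem{BT} J.~Bourgain and L.~Tzafriri. Invertibility of ``large'' submatrices with
applications to the geometry of Banach spaces and harmonic analysis.
\emph{Israel J. Math.} \textbf{57} (1987).

\bibitem{BvH} T.~Brailovskaya and R.~van Handel. Universality and sharp matrix
concentration inequalities. \emph{Geom. Funct. Anal.} \textbf{34} (2024).

\bibitem{Cap} M.~Capitaine. Exact separation phenomenon for the eigenvalues of large
information-plus-noise type matrices. Application to spiked models. arXiv:1301.3940.

\bibitem{CT} D.~Chafa\"i and K.~Tikhomirov. On the convergence of the extremal eigenvalues
of empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields}
\textbf{170} (2018).

\bibitem{FMPW} Z.~Fan, R.~Ma, E.~Paquette and Z.~Wang. Anisotropic local law for
non-separable sample covariance matrices. arXiv:2602.17960.

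\bibitem{HLN} W.~Hachem, P.~Loubaton and J.~Najim. Deterministic equivalents for certain
functionals of large random matrices. \emph{Ann. Appl. Probab.} \textbf{17} (2007).

\bibitem{HRS} J.~W.~Helton, R.~Rashidi Far and R.~Speicher. Operator-valued semicircular
elements: solving a quadratic matrix equation with positivity constraints.
\emph{Int. Math. Res. Not.} (2007).

\bibitem{HHB} C.~Hu, J.~Hu and Z.~D.~Bai. Local laws and edge universality for noncentral
sample covariance matrices. arXiv:2608.27307.

\bibitem{LW} N.~Littlestone and M.~K.~Warmuth. Relating data compression and learnability.
Technical report, University of California, Santa Cruz (1986).

\bibitem{MM} R.~Ma and T.~Misiakiewicz. The anisotropic local law for sample covariance
matrices under quadratic-form concentration. arXiv:2609.09440.

\bibitem{Nov} A.~B.~J.~Novikoff. On convergence proofs on perceptrons.
\emph{Proc. Sympos. Mathematical Theory of Automata} (1962).

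\bibitem{Seg} Y.~Seginer. The expected norm of random matrices.
\emph{Combin. Probab. Comput.} \textbf{9} (2000).

\bibitem{vSW} P.~von Soosten and S.~Warzel. Random characteristics for Wigner matrices.
\emph{Electron. Commun. Probab.} \textbf{24} (2019).

\bibitem{SV} N.~Srivastava and R.~Vershynin. Covariance estimation for distributions with
$2+\varepsilon$ moments. \emph{Ann. Probab.} \textbf{41} (2013).

\bibitem{Tik} K.~Tikhomirov. Sample covariance matrices of heavy-tailed distributions.
\emph{Int. Math. Res. Not.} (2018). arXiv:1606.03557.

\bibitem{Yas} P.~Yaskov. Necessary and sufficient conditions for the Marchenko--Pastur
theorem. \emph{Electron. Commun. Probab.} \textbf{21} (2016).

\bibitem{ZBH} H.~Zhou, Z.~D.~Bai and J.~Hu. The limiting spectral distribution of
large-dimensional general information-plus-noise-type matrices. \emph{J. Theoret. Probab.}
\textbf{36} (2023).

\bibitem{ZZXS} Z.~Zhuang, X.~Zhang, D.~Xu and S.~Song. No eigenvalues outside the limiting
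support of generally correlated and noncentral sample covariance matrices.
arXiv:2507.03356.

\end{thebibliography}
\end{document}
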